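\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\para}[1]{\medskip\noindent$\bullet$\ \textit{#1.}\ }

\title[Ionization of molecules with quantum nuclei]
{The maximal ionization of molecules with quantum nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lieb proved in 1984 that $K$ clamped nuclei of total charge $Z$ bind fewer
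than $2Z+K$ electrons. For nuclei of finite mass he obtained only a weaker
statement. We prove the bound $N<2Z+K$ for the full Coulomb Hamiltonian, in
which the nuclei are quantum particles obeying their own statistics. The masses
must satisfy an explicit condition which does not depend on $K$ and holds for
all existing nuclei. Bound states at the ionization threshold are excluded as
well.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Coulomb Hamiltonian of a molecule}

\para{Motivation from the ionization problem}
A molecule binds $N$ electrons when its ground energy lies strictly below the
energy of the system with one electron sent to infinity. The ionization problem
asks how large $N$ can be. The classical explicit answer is due to Lieb
\cite{Li84}: for $K$ nuclei of total charge $Z$ placed at fixed points of
$\R^3$, binding implies
\begin{equation}\label{E:Lieb}
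N<2Z+K .
\end{equation}
In particular a clamped proton binds at most two electrons. Real nuclei have a
finite mass, and for them the same paper gives a related but weaker result. In
this article we prove \eqref{E:Lieb} itself for moving nuclei.

\para{The operator with moving nuclei}
We use atomic units. The electrons have positions $x_1,\dots,x_N$. The $K\geq1$
nuclei have positions $R=(R_1,\dots,R_K)$, real charges $Z_k\geq1$ and finite
masses $M_k$, and $Z:=\sum_kZ_k$. The Hamiltonian is
\[
H_N:=-\sum_{j=1}^N\frac12\Delta_{x_j}-\sum_{k=1}^K\frac1{2M_k}\Delta_{R_k}+V,
\]
\[
V:=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{j,k}\frac{Z_k}{|x_j-R_k|}
+\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}.
\]
The electrons are fermions of spin $\frac12$. The nuclei are divided into
\emph{species} of identical particles. Each species consists of bosons or of
fermions, with any finite number of spin states. Distinguishable nuclei
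correspond to species with one element.

To remove the center of mass, we let $H_N$ act on functions which are invariant
under a simultaneous translation of all the particles. Such functions are
integrated by placing one particle at the origin and integrating over the
others. The result does not depend on the particle chosen. The operator is
defined by its quadratic form on the $H^1$ functions with the prescribed
statistics, and we denote by
\[
E_N\quad\text{the bottom of the spectrum of }H_N .
\]
This is also the bottom of the spectrum before the center of mass is removed.

\subsection{Problematics}

\para{The recoil term}
The proof of \eqref{E:Lieb} multiplies the Schr\"odinger equation by a weight
$g(x_j)$, which for an atom is the distance from the $j$-th electron to the
nucleus. With clamped nuclei this weight commutes with the Hamiltonian of the
other particles. With moving nuclei it does not, and for an atom one finds the
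additional term
\begin{equation}\label{E:recoil}
-\frac1{8M_1|x_j-R_1|}.
\end{equation}
Its coefficient is small, but it has the wrong sign, and both inequalities
behind \eqref{E:Lieb} are critical. The first is Hardy's inequality with its
best constant, which absorbs no positive multiple of \eqref{E:recoil}. The second
is the triangle inequality $|x_i-x_j|\leq|x_i-R_1|+|x_j-R_1|$, which is almost an
equality when the electrons live on very different scales.

\para{Main goals and consequences}
We assume throughout that there are numbers $Z_*\geq1$ and $M\geq10$ such that
\begin{equation}\label{H:mass}
Z_k\leq Z_*,\quad M_k\geq M\quad\text{for all }k,\qquad
\pi\sqrt{3M}\geq4+2\log\bigl(10^5M(2Z_*+1)^7\bigr).
\end{equation}
This holds whenever the nuclei are at least as heavy as the proton and have
charges at most $10^5$, see Subsection~\ref{SS:values}. We prove that
\begin{equation}\label{E:goal}
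N\geq2Z+K\quad\Longrightarrow\quad E_N=E_{N-1}
\ \text{ and $H_N$ has no ground state.}
\end{equation}
This is the content of Theorem~\ref{T:main} and Corollary~\ref{C:energy}. The
number of nuclei is arbitrary and no Born--Oppenheimer limit is taken. For a
single proton the bound is optimal, since $\mathrm H^-$ remains bound when the
proton moves \cite{Hi77}.

The proof keeps the scheme of \cite{Li84} and adds two steps. We first absorb
the recoil term by a logarithmic Hardy inequality. This works on a range of
scales whose ratio is exponentially large in $\sqrt M$, and leaves very small
errors at the two ends of the range. We then show that a state with energy below
that of $K$ separated one-electron ions stays a definite distance away from
equality in Lieb's argument. The resulting gain is proportional to the size of
the molecule, and it pays for the errors.

\subsection{State of the art}
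The multiplier method goes back to Benguria \cite{Be79}. The following ideas are
taken from Lieb \cite{Li84}: the weight is the inverse of a sum of Coulomb
potentials, the repulsion is split among the nuclei by the triangle inequality,
and the coefficients of the sum are adjusted to the eigenfunction.

For an atom with a clamped nucleus, \eqref{E:Lieb} was improved for large $Z$ by
Nam \cite{Na12}, who obtained $N<1.22Z+3Z^{1/3}$, and by Hundertmark, Pattakos
and Schulz \cite{HPS25}, who lowered the leading coefficient to $1.1185$. We
refer to \cite{Na22} for a survey. Two recent preprints go further: the bound
$N\leq Z+CK$ with a universal constant $C$ is given in \cite{OAI26}, and the
absence of binding for $\mathrm{He}^-$ in \cite{Lia26}. All these results concern
nuclei of infinite mass.

For nuclei of finite mass we know of the weaker statement of \cite{Li84} and of
Ruskai's bound on the excess charge of a dynamic diatomic molecule \cite{Ru90}.
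To our knowledge, \eqref{E:Lieb} had not been proved for molecules with moving
nuclei.

\subsection{Organization of the article}
Section~\ref{S:reduction} turns the Schr\"odinger equation into an inequality
with one term for each nucleus. Section~\ref{S:model} treats the recoil through
a model problem on a half-cylinder. Section~\ref{S:energy} extracts the gain
from the energy of the state. The main result is proved in
Section~\ref{S:main}.

\section{From the molecule to its nuclei}\label{S:reduction}

In Sections~\ref{S:reduction} to \ref{S:energy}, $\psi$ is a normalized function
in the form domain such that
\begin{equation}\label{E:eigen}
H_N\psi=E\psi,\qquad E\leq E_{N-1}.
\end{equation}
No decay of $\psi$ is assumed. Sums over the spin variables are included in
$|\psi|^2$.

\subsection{Densities and weights}

\begin{notation}\label{N:const}
We set
\[
a_k:=2Z_k+1,\qquad A:=\sum_ka_k=2Z+K,\qquad a:=2Z_*+1,
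\]
so that $3\leq a_k\leq a$ and $K\leq A/3$. We also fix the two small parameters
\[
\delta:=\frac1{10^5Ma^7},\qquad b:=\frac1{50Ma^2}.
\]
\end{notation}

Let $p(R):=\int|\psi|^2\dd x_1\cdots\dd x_N$. This is a probability density on
the nuclear configurations modulo translations, and $\Av$ denotes the associated
average. Where $p(R)>0$, the electronic density given the nuclei is
\[
\rho(x)=\rho_R(x):=\frac N{p(R)}\int|\psi(x,x_2,\dots,x_N,R)|^2
\dd x_2\cdots\dd x_N .
\]
It has integral $N$, and $\sqrt\rho\in H^1(\R^3)$ for almost every $R$ by the
Hoffmann-Ostenhof inequality \cite{HO77}.

Let $\Sigma$ be the set of all $\mu\in[0,1]^K$ such that $\sum_k\mu_k=1$ and
$\mu_k=\mu_l$ whenever $k$ and $l$ belong to the same species. It is a simplex
whose vertices are indexed by the species. We write $r_k(x):=|x-R_k|$. For
$\mu\in\Sigma$ and $\eta\geq0$ we define
\begin{equation}\label{D:weights}
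w_k:=\frac1{\max\{r_k,\delta\}},\qquad
\varphi:=\eta+\sum_k\mu_kw_k,\qquad g:=\frac1\varphi,\qquad t_k:=\mu_kw_k\,g .
\end{equation}
We have $0\leq t_k\leq1$, and $\sum_kt_k=1$ when $\eta=0$. The function $g$ is
invariant under the permutations of identical nuclei.

\subsection{The weighted inequality}
For $u\in H^1(\R^3)$ we introduce
\begin{gather*}
P(u):=\int_{|x|>\delta}\frac{|\nabla u|^2}{|x|}\dd x
+\frac1{2\delta^2}\int_{|x|=\delta}|u|^2\dd S,\qquad
J(u):=\int_{|x|>\delta}\frac{|u|^2}{|x|^3}\dd x,\\
m(u):=\int_{|x|>\delta}\frac{|u|^2}{|x|^2}\dd x,\qquad
Y(u):=\int_{|x|>\delta}\frac{|u|^{5/2}}{|x|^{5/2}}\dd x .
\end{gather*}
For each $R$ we set
\[
\nu_k:=\int t_k\rho\dd x,\qquad u_k(x):=\mu_k\,(g\sqrt\rho)(R_k+x).
\]
Since $\mu_kg=r_kt_k$ on $\{r_k>\delta\}$, we have
\begin{equation}\label{E:uk}
J(u_k)=\int_{r_k>\delta}\frac{t_k^2\rho}{r_k},\qquad
m(u_k)=\int_{r_k>\delta}t_k^2\rho\leq\nu_k,\qquad
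Y(u_k)=\int_{r_k>\delta}(t_k^2\rho)^{5/4}.
\end{equation}

\begin{prop}\label{P:weighted}
Let $\eta>0$ and let $\mu\in\Sigma$ have positive coordinates. Then
$\sum_k\mu_k^{-1}\,\Av\,\Gamma_k\leq0$, where
\[
\Gamma_k:=\nu_k^2-a_k\nu_k+\int t_k(1-t_k)\rho
-2Z_k\int t_k\Bigl(\frac\delta{r_k}-1\Bigr)_+\rho+P(u_k)-\frac{J(u_k)}{4M}.
\]
\end{prop}

\begin{proof}
Let $g_j:=g(x_j)$ and
\[
W_j:=\sum_{i\neq j}\frac1{|x_i-x_j|}-\sum_k\frac{Z_k}{r_k(x_j)} .
\]
We write $H_N=H^{(j)}-\frac12\Delta_{x_j}+W_j$, where $H^{(j)}$ is the
Hamiltonian of all the particles except the $j$-th electron. As $\eta>0$, the
functions $g_j$ and $\sqrt{g_j}$ are bounded, Lipschitz and translation
invariant. Expanding the gradients gives, in the sense of forms,
\[
\re\langle g_j\psi,(H^{(j)}-E)\psi\rangle
=\langle\sqrt{g_j}\,\psi,(H^{(j)}-E)\sqrt{g_j}\,\psi\rangle
-\sum_k\frac1{8M_k}\int\frac{|\nabla_{R_k}g_j|^2}{g_j}|\psi|^2 .
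\]
We compute the first term on the right by placing $x_j$ at the origin. For each
value of the $j$-th spin, $\sqrt{g_j}\,\psi$ is then an $H^1$ function of the
remaining particles, and it has the prescribed statistics. This term is
therefore nonnegative, because $E\leq E_{N-1}$. Testing \eqref{E:eigen} against
$2g_j\psi$ and summing over $j$, we obtain
\begin{equation}\label{E:three}
\sum_j\re\int\nabla_{x_j}(g_j\overline\psi)\cdot\nabla_{x_j}\psi
-\sum_{j,k}\frac1{4M_k}\int\frac{|\nabla_{R_k}g_j|^2}{g_j}|\psi|^2
+2\sum_j\int g_jW_j|\psi|^2\leq0 .
\end{equation}
We bound the three terms from below.

\smallskip\noindent\textsc{Kinetic term.}
Fix all the variables except $x_j$ and let $v:=g_j\psi$, so that
$\psi=\varphi v$. Radial integration around $R_k$ gives
$\int\nabla w_k\cdot\nabla|v|^2=\delta^{-2}\int_{r_k=\delta}|v|^2\dd S$. Hence
\begin{align*}
\re\int\nabla\overline v\cdot\nabla(\varphi v)\dd x_j
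&=\int\varphi|\nabla v|^2\dd x_j+\frac12\int\nabla\varphi\cdot\nabla|v|^2\dd x_j\\
&\geq\sum_k\frac1{\mu_k}P\bigl(\mu_kv(R_k+\cdot)\bigr).
\end{align*}
We integrate over the other electrons. By the Cauchy--Schwarz inequality, the
gradient in $x_j$ of the $L^2$ norm in these variables is at most the $L^2$ norm
of the gradient. So the first term of \eqref{E:three} is at least
$\sum_k\mu_k^{-1}\Av P(u_k)$.

\smallskip\noindent\textsc{Recoil term.}
We have $|\nabla_{R_k}g|=\mu_kg^2r_k^{-2}\one_{r_k>\delta}$, and thus
\[
\frac{|\nabla_{R_k}g|^2}g=\frac1{\mu_k}\frac{t_k^3}{r_k}\one_{r_k>\delta}.
\]
Since $t_k\leq1$ and $M_k\geq M$, the second term of \eqref{E:three}, with its
sign, is at least $-\sum_k\mu_k^{-1}\Av J(u_k)/(4M)$.

\smallskip\noindent\textsc{Potential term.}
The triangle inequality gives $w_k(x)^{-1}+w_k(y)^{-1}\geq|x-y|$. Therefore
$\varphi(x)+\varphi(y)\geq|x-y|\sum_k\mu_kw_k(x)w_k(y)$, that is
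\[
\frac{g(x)+g(y)}{|x-y|}\geq\sum_k\frac{t_k(x)t_k(y)}{\mu_k}.
\]
Moreover $g/r_k=\mu_k^{-1}t_k\bigl(1+(\delta/r_k-1)_+\bigr)$. With
$\mathcal N_k:=\sum_jt_k(x_j)$, we deduce
\[
2\sum_jg_jW_j\geq\sum_k\frac1{\mu_k}\Bigl\{\mathcal N_k^2-a_k\mathcal N_k
+\sum_j\Bigl[t_k(1-t_k)-2Z_kt_k\Bigl(\frac\delta{r_k}-1\Bigr)_+\Bigr](x_j)\Bigr\}.
\]
Given $R$, the mean of $\mathcal N_k$ is $\nu_k$ and the mean of
$\mathcal N_k^2$ is at least $\nu_k^2$. Inserting the three bounds in
\eqref{E:three} proves the proposition.
\end{proof}

\section{A model problem for the recoil}\label{S:model}

\subsection{An inequality on a half-line}
The next lemma is a finite-range form of the classical logarithmic Hardy
inequality, written in the logarithmic variable.

\begin{lem}\label{L:1d}
Let $\ell>0$ and $\kappa:=\pi/(\ell+4)$. For all real $v\in H^1(0,\infty)$,
\[
\kappa^2\int_0^\ell v^2\leq\int_0^\infty v'^2+\frac12v(0)^2
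+\frac14\int_\ell^\infty v^2 .
\]
\end{lem}

\begin{proof}
Let $q(y):=\kappa\cot(\kappa(y+2))$ for $0\leq y\leq\ell$, and $q(y):=q(\ell)$
for $y>\ell$. Then $q(0)=-q(\ell)=\kappa\cot(2\kappa)\in(0,\frac12)$. We have
$q'+q^2=-\kappa^2$ on $(0,\ell)$ and $q'+q^2\leq\frac14$ on $(\ell,\infty)$. The
result follows from
\[
0\leq\int_0^\infty(v'-qv)^2=\int_0^\infty v'^2+q(0)v(0)^2
+\int_0^\infty(q'+q^2)v^2 .\qedhere
\]
\end{proof}

\subsection{Absorption of the recoil}

\begin{prop}\label{P:model}
For all real $u\in H^1(\R^3)$,
\[
P(u)-\frac{J(u)}{4M}\geq b\,Y(u)-\frac\delta{25}\,m(u)^2-\frac\delta3\,m(u).
\]
\end{prop}

\begin{proof}
We omit the argument $u$. Let $U(y,\omega):=u(\delta e^y\omega)$ on the
half-cylinder $\mathcal C:=(0,\infty)\times\dS^2$. Then
\[
P=\int_{\mathcal C}\bigl(|\partial_yU|^2+|\nabla_\omega U|^2\bigr)
+\frac12\int_{\dS^2}U(0,\cdot)^2,\qquad
J=\int_{\mathcal C}U^2,\qquad m=\int_{\mathcal C}\delta e^yU^2 .
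\]
We apply Lemma~\ref{L:1d} for almost every $\omega$, with
$\ell:=2\log(1/\delta)$. The last inequality in \eqref{H:mass} says exactly that
$\kappa^2\geq1/(3M)$. Since $\delta\leq10^{-6}$, we also have
$\kappa^2\leq\frac1{12}$. Finally $\delta e^y\geq1/\delta$ for $y\geq\ell$, so
that $\int_{y>\ell}U^2\leq\delta m$. We obtain
$\kappa^2J\leq P+(\frac14+\kappa^2)\delta m$, and therefore
\begin{equation}\label{E:J}
J\leq3M\widetilde P,\qquad\text{where}\quad\widetilde P:=P+\frac\delta3m .
\end{equation}
In particular
\begin{equation}\label{E:quarter}
P-\frac J{4M}\geq\frac14\widetilde P-\frac\delta3m .
\end{equation}

It remains to bound $Y$. The Sobolev inequality
$\|\nabla f\|_2^2\geq S\|f\|_6^2$ holds in $\R^3$ with $S=3(\pi/2)^{4/3}$, see
\cite[Theorem 8.3]{LL01}. For $f(e^y\omega)=e^{-y/2}F(y,\omega)$ it reads
\[
\int_{\R\times\dS^2}\Bigl(|\partial_yF|^2+|\nabla_\omega F|^2+\frac14F^2\Bigr)
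\geq S\Bigl(\int_{\R\times\dS^2}F^6\Bigr)^{1/3}.
\]
We take $F(y,\omega)=U(|y|,\omega)$. As $2^{-2/3}S>3$ and $M\geq4$,
\eqref{E:J} gives
\[
\Bigl(\int_{\mathcal C}U^6\Bigr)^{1/3}\leq\frac13\Bigl(P+\frac J4\Bigr)
\leq\frac{M\widetilde P}3 .
\]
Now $Y=\int_{\mathcal C}(\delta e^y)^{1/2}|U|^{5/2}$, so H\"older's inequality
yields
\[
Y\leq\Bigl(\int_{\mathcal C}U^6\Bigr)^{1/8}J^{3/8}m^{1/2}
\leq(M\widetilde P)^{3/4}m^{1/2}.
\]
By Young's inequality,
\[
bY\leq\Bigl(\frac{\widetilde P}3\Bigr)^{3/4}\bigl(27M^3b^4m^2\bigr)^{1/4}
\leq\frac14\widetilde P+\frac{27}4M^3b^4m^2 .
\]
Since $\frac{27}4M^3b^4=0.108\,\delta/a\leq\delta/25$, we conclude with
\eqref{E:quarter}.
\end{proof}

\subsection{The reduced inequality}
We shall use the Lieb--Thirring inequality \cite{LT75} with the constant of
Dolbeault, Laptev and Loss \cite{DLL08}. It states that the kinetic energy
$\frac12\sum_j\int|\nabla_{x_j}\Psi|^2$ of a normalized state $\Psi$ of fermions
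of spin $\frac12$ with density $\rho_\Psi$ is at least $c\int\rho_\Psi^{5/3}$,
where $c=\frac3{10}(3\pi^2)^{2/3}(\sqrt3/\pi)^{2/3}>1$. By convexity it extends
to mixed states. Applying it for each $R$, we get
\begin{equation}\label{E:LT}
\Av\int\rho^{5/3}\leq\frac12\sum_j\int|\nabla_{x_j}\psi|^2<\infty .
\end{equation}

\begin{notation}
For $\mu\in\Sigma$, with $t_k$ given by \eqref{D:weights} for $\eta=0$, we set
\begin{align*}
n_k&:=\Av\int t_k\rho, & \sigma_k&:=\Av\int t_k(1-t_k)\rho,\\
Y_k&:=\Av\int_{r_k>\delta}(t_k^2\rho)^{5/4}, &
e_k&:=\Av\int t_k\Bigl(\frac\delta{r_k}-1\Bigr)_+\rho,
\end{align*}
and
\begin{equation}\label{D:F}
F_k(\mu):=\Bigl(1-\frac\delta2\Bigr)n_k-a_k+\frac{\sigma_k+bY_k}a-e_k .
\end{equation}
\end{notation}

\begin{prop}\label{P:F}
The functions $F_k$ are continuous on $\Sigma$ and satisfy:
\begin{itemize}
\item[(i)] $F_k=F_l$ if $k$ and $l$ belong to the same species;
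\item[(ii)] $F_k(\mu)=-a_k$ if $\mu_k=0$;
\item[(iii)] $\sum_k\mu_k^{-1}a_kF_k(\mu)\leq0$ if all the coordinates of $\mu$
are positive.
\end{itemize}
\end{prop}

\begin{proof}
The functions $\rho$, $\rho^{5/4}\leq\rho+\rho^{5/3}$ and $\rho/r_k$ are
integrable for $\Av\int\dd x$, by \eqref{E:LT} and Hardy's inequality. At each
point $(x,R)$, the number $t_k\in[0,1]$ depends continuously on
$(\mu,\eta)\in\Sigma\times[0,\infty)$. By dominated convergence, the four
integrals defining $n_k,\sigma_k,Y_k,e_k$ are continuous in $(\mu,\eta)$. In
particular $F_k$ is continuous.

Item (i) holds because $|\psi|^2$ and $g$ are invariant under the permutations
of identical nuclei. Item (ii) holds because $t_k=0$ when $\mu_k=0$.

For (iii), first let $\eta>0$. From $\nu_k^2\geq2a_k\nu_k-a_k^2$ and
$a_k\geq3$ we get
\begin{align*}
\Bigl(1-\frac\delta{25}\Bigr)\nu_k^2-a_k\nu_k-\frac\delta3\nu_k
&\geq a_k\Bigl[\Bigl(1-\frac{2\delta}{25}-\frac\delta9\Bigr)\nu_k-a_k\Bigr]\\
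&\geq a_k\Bigl[\Bigl(1-\frac\delta2\Bigr)\nu_k-a_k\Bigr].
\end{align*}
We combine this with Proposition~\ref{P:model}, with \eqref{E:uk} and with
$2Z_k\leq a_k\leq a$:
\[
\frac{\Gamma_k}{a_k}\geq\Bigl(1-\frac\delta2\Bigr)\nu_k-a_k
+\frac1a\Bigl(\int t_k(1-t_k)\rho+bY(u_k)\Bigr)
-\int t_k\Bigl(\frac\delta{r_k}-1\Bigr)_+\rho .
\]
As $\eta\to0$, the average of the right-hand side tends to $F_k(\mu)$. Thus
(iii) follows from Proposition~\ref{P:weighted}.
\end{proof}

\section{Link with the energy of separated ions}\label{S:energy}

The terms $\frac\delta2n_k$ and $e_k$ in \eqref{D:F} are the cost of absorbing
the recoil. We now show that, after summation over $k$, the nonnegative terms
$\sigma_k$ and $Y_k$ pay for it. We denote by $D(x):=\min_kr_k(x)$ the distance
to the nearest nucleus.

\subsection{A lower bound on the attraction}
For a subsystem $C$ of the particles, let $E(C)$ be the bottom of its spectrum.
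If the particles are split into two subsystems $C'$ and $C''$, then
\begin{equation}\label{E:subadd}
E(C'\cup C'')\leq E(C')+E(C'').
\end{equation}
To see this, take compactly supported trial states for $C'$ and $C''$, move them
far apart, and impose the statistics on their product. The terms so obtained
have disjoint supports, and the interaction between the two subsystems tends to
zero. In particular $E_N$ is nonincreasing in $N$.

\begin{lem}\label{L:attraction}
If $N\geq K+1$, then
\[
\Av\int\Bigl(\frac aD\rho-\rho^{5/3}\Bigr)\geq\frac A7 .
\]
\end{lem}

\begin{proof}
We compare with $K$ separated one-electron ions. Since $M_k\geq6$ and
$3Z_k^2\geq a_k$, \eqref{E:subadd} gives
\[
E\leq E_{N-1}\leq E_K\leq-\sum_k\frac{M_k}{M_k+1}\,\frac{Z_k^2}2\leq-\frac A7 .
\]
Baxter's electrostatic inequality (\cite{Ba80}, see also
\cite[Chapter 5]{LS10}) states that
\begin{equation}\label{E:Baxter}
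V\geq-(2Z_*+1)\sum_j\frac1{D(x_j)}
\end{equation}
when all the nuclei have charge $Z_*$. It remains true for
$0\leq Z_k\leq Z_*$. Indeed $V$ is affine in each $Z_k$, so it suffices to
consider $Z_k\in\{0,Z_*\}$, and removing nuclei can only increase $D$. We drop
the kinetic energy of the nuclei in $E=\langle\psi,H_N\psi\rangle$ and use
\eqref{E:LT} and \eqref{E:Baxter}. This gives
$E\geq\Av\int(\rho^{5/3}-a\rho/D)$, and the lemma follows.
\end{proof}

\subsection{A gain proportional to the size of the molecule}

\begin{prop}\label{P:gain}
If $N\geq K+1$, then for all $\mu\in\Sigma$,
\[
\sum_k\Bigl(\frac{\sigma_k+bY_k}a-e_k\Bigr)\geq2\delta A .
\]
\end{prop}

\begin{proof}
Let $d:=1/(2500a^5)$, so that $\delta<d$, and let
\[
\Phi:=\frac aD\rho+\frac{\one_{D<\delta}}{28D}\rho-\rho^{5/3}.
\]
Since $\sum_kt_k=1$, we have
$\sum_kt_k(\delta/r_k-1)_+\leq\delta\one_{D<\delta}/D$. With
Lemma~\ref{L:attraction} this gives
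\begin{equation}\label{E:Philow}
\Av\int\Phi\geq\frac A7+\frac1{28\delta}\sum_ke_k .
\end{equation}
We now bound $\int\Phi$ from above, for fixed $R$.

\smallskip\noindent\textsc{Near the nuclei.}
For $v\geq0$ we have
$\sup_{s\geq0}(vs-s^{5/3})=\frac25(\frac35)^{3/2}v^{5/2}$. As
$a+\frac1{28}\leq\frac{85}{84}a$, it follows that
$\Phi\leq\frac15(a/D)^{5/2}$. Moreover
$\int_{D<d}D^{-5/2}\leq8\pi K\sqrt d$. Hence
\begin{equation}\label{E:near}
\int_{D<d}\Phi\leq\frac{8\pi}{250}K\leq\frac A{28}.
\end{equation}

\smallskip\noindent\textsc{Away from the nuclei.}
Let $\tau:=\max_kt_k$. From $\sum_kt_k^2\leq\tau$ we get
\[
1-\tau^2\leq2(1-\tau)\leq2\sum_kt_k(1-t_k).
\]
For $v,s\geq0$ and $B>0$ we have $vs\leq Bs^{5/4}+v^5/(12B^4)$, because
$4^4/5^5<\frac1{12}$. We take $v=a/D$, $s=\tau^2\rho$ and $B=60a^4$. On the set
$\{D\geq d\}$ this yields
\[
\Phi\leq\frac aD(1-\tau^2)\rho+\frac aD\tau^2\rho
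\leq\frac{2a}d\sum_kt_k(1-t_k)\rho+B\sum_k(t_k^2\rho)^{5/4}
+\frac{a^5}{12B^4D^5}.
\]
On this set all the $r_k$ exceed $\delta$. Since
$\int_{D\geq d}D^{-5}\leq2\pi K/d^2$, the integral of the last term is at most
\[
\frac{2\pi\cdot2500^2}{12\cdot60^4}\,\frac Ka\leq0.26\,\frac Ka\leq\frac A{28}.
\]

Together with \eqref{E:near}, we have proved
\[
\Av\int\Phi\leq\frac A{14}+5000a^6\sum_k\sigma_k+60a^4\sum_kY_k .
\]
We compare this with \eqref{E:Philow} and multiply by $28\delta$:
\[
2\delta A+\sum_ke_k\leq\frac{1.4}{Ma}\sum_k\sigma_k
+\frac{0.0168}{Ma^3}\sum_kY_k .
\]
The first coefficient is at most $1/a$. The second is at most
$b/a=0.02/(Ma^3)$.
\end{proof}

\section{Absence of binding}\label{S:main}

\subsection{Main result}
We recall the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM29}. Attach
a closed subset $C_\alpha$ of a simplex to each of its vertices $\alpha$. Suppose
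that every point of the simplex lies in some $C_\alpha$ for which its barycentric
coordinate of index $\alpha$ is positive. Then the sets $C_\alpha$ have a common
point.

\begin{theo}\label{T:main}
Assume \eqref{H:mass} and let $N\geq2Z+K$. Then $H_N$ has no eigenvalue in
$(-\infty,E_{N-1}]$.
\end{theo}

\begin{proof}
Suppose that $\psi$ satisfies \eqref{E:eigen}. We have $N\geq A\geq K+1$ and
$\sum_kn_k=N$. By \eqref{D:F} and Proposition~\ref{P:gain},
\begin{equation}\label{E:sumF}
\forall\mu\in\Sigma,\qquad
\sum_kF_k(\mu)\geq\Bigl(1-\frac\delta2\Bigr)N-A+2\delta A\geq\delta A\geq\delta K .
\end{equation}
For each species $\alpha$, let
\[
C_\alpha:=\{\mu\in\Sigma:\ F_k(\mu)\geq\delta\ \text{ for all }k\in\alpha\}.
\]
These sets are closed, since the $F_k$ are continuous.

Let $\mu\in\Sigma$. By \eqref{E:sumF} there is an index $k$ with
$F_k(\mu)\geq\delta$. If $\alpha$ is its species, then $\mu\in C_\alpha$ by
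Proposition~\ref{P:F}\,(i), and $\mu_k>0$ by Proposition~\ref{P:F}\,(ii). The
lemma recalled above therefore provides $\mu^*\in\Sigma$ such that
$F_k(\mu^*)\geq\delta$ for every $k$. All the coordinates of $\mu^*$ are
positive, again by (ii). Thus
\[
\sum_k\frac{a_k}{\mu_k^*}F_k(\mu^*)>0,
\]
which contradicts Proposition~\ref{P:F}\,(iii).
\end{proof}

With moving nuclei, the inequality $E_N<E_{N-1}$ does not by itself produce an
eigenfunction, because the molecule may dissociate. The next statement covers
this case too.

\begin{cor}\label{C:energy}
Assume \eqref{H:mass} and let $N\geq2Z+K$. Then $E_N=E_{N-1}$, and $E_N$ is not
an eigenvalue of $H_N$.
\end{cor}

\begin{proof}
Since $E_N\leq E_{N-1}$, the second assertion follows from
Theorem~\ref{T:main}. So $E_N$ is the bottom of the essential spectrum. By the
HVZ theorem for systems with Bose or Fermi statistics (see
\cite[Section XIII.5]{RS78}), there is a partition of the particles into two
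nonempty subsystems such that
\[
E_N=E(C')+E(C'').
\]
We prove $E_N\geq E_{N-1}$ by induction on $K$. Note that every subsystem
inherits \eqref{H:mass}.

Suppose that one of the two subsystems contains no nucleus, which is always the
case when $K=1$. Its energy is then zero, so $E_N=E_n$ for some $n\leq N-1$.
Hence $E_N\geq E_{N-1}$.

Otherwise both subsystems have between $1$ and $K-1$ nuclei. One of them, say
$C'$, has $N'$ electrons and $K'$ nuclei of total charge $Z'$ with
$N'\geq2Z'+K'$. By the induction hypothesis, removing one electron from $C'$
leaves $E(C')$ unchanged. Then \eqref{E:subadd} gives
$E_{N-1}\leq E(C')+E(C'')=E_N$.
\end{proof}

\subsection{Numerical values}\label{SS:values}
The table evaluates the two sides of the last inequality in \eqref{H:mass} in
three cases.
\[
\begin{array}{c|c|c|c}
M & Z_* & \pi\sqrt{3M} & 4+2\log\bigl(10^5M(2Z_*+1)^7\bigr)\\ \hline
1836 & 10^5 & >233 & <214\\
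500 & 118 & >121 & <117\\
100 & 1 & >54 & <52
\end{array}
\]
The mass of the proton exceeds $1836$. By the first line, \eqref{E:goal} holds
for every system of existing nuclei, whatever their number. The last two lines
show that the physical masses are far from the limit of the method. The third
one also covers systems whose positive particles are muons, of mass about $207$,
and hydrogen nuclei.

\begin{rem}
Two features of the clamped theorem of \cite{Li84} are not extended here. That
theorem allows magnetic fields and a relativistic kinetic energy, which we have
not considered. It also holds for any statistics of the negative particles,
whereas we use the Pauli principle in \eqref{E:LT} to make \eqref{H:mass}
independent of $K$. Finally, \eqref{H:mass} excludes positive particles as light
as the positron.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba80}
{\sc J.~R. Baxter}.
Inequalities for potentials of particle systems.
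{\em Illinois J. Math.} {\bf 24} (1980) 645--652.

\bibitem{Be79}
{\sc R.~D. Benguria}.
{\em The von Weizs\"acker and exchange corrections in the Thomas--Fermi theory}.
PhD thesis, Princeton University 1979.

\bibitem{DLL08}
{\sc J.~Dolbeault, A.~Laptev, M.~Loss}.
Lieb--Thirring inequalities with improved constants.
{\em J. Eur. Math. Soc.} {\bf 10} (2008) 1121--1126.

\bibitem{Hi77}
{\sc R.~N. Hill}.
Proof that the $\mathrm H^-$ ion has only one bound state. Details and extension
to finite nuclear mass.
{\em J. Math. Phys.} {\bf 18} (1977) 2316--2330.

\bibitem{HO77}
{\sc M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof}.
``Schr\"odinger inequalities'' and asymptotic behavior of the electron density
of atoms and molecules.
{\em Phys. Rev. A} {\bf 16} (1977) 1782--1785.

\bibitem{HPS25}
{\sc D.~Hundertmark, N.~Pattakos, M.~R. Schulz}.
On the excess charge problem of atoms.
Preprint arXiv:2504.18487 (2025).

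\bibitem{KKM29}
{\sc B.~Knaster, C.~Kuratowski, S.~Mazurkiewicz}.
Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe.
{\em Fund. Math.} {\bf 14} (1929) 132--137.

\bibitem{Lia26}
{\sc H.~Liang}.
Absence of binding for the helium anion.
Preprint arXiv:2611.19370 (2026).

\bibitem{Li84}
{\sc E.~H. Lieb}.
Bound on the maximum negative ionization of atoms and molecules.
{\em Phys. Rev. A} {\bf 29} (1984) 3018--3028.

\bibitem{LL01}
{\sc E.~H. Lieb, M.~Loss}.
{\em Analysis}, second edition.
American Mathematical Society, Providence 2001.

\bibitem{LS10}
{\sc E.~H. Lieb, R.~Seiringer}.
{\em The stability of matter in quantum mechanics}.
Cambridge University Press, Cambridge 2010.

\bibitem{LT75}
{\sc E.~H. Lieb, W.~E. Thirring}.
Bound for the kinetic energy of fermions which proves the stability of matter.
{\em Phys. Rev. Lett.} {\bf 35} (1975) 687--689.

\bibitem{Na12}
{\sc P.~T. Nam}.
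New bounds on the maximum ionization of atoms.
{\em Comm. Math. Phys.} {\bf 312} (2012) 427--445.

\bibitem{Na22}
{\sc P.~T. Nam}.
The ionization problem in quantum mechanics.
arXiv:2206.15393 (2022).

\bibitem{OAI26}
{\sc OpenAI}.
Uniform excess charge for Coulomb molecules and the outer radius of neutral
atoms.
Preprint, github.com/openai/math (2026).

\bibitem{RS78}
{\sc M.~Reed, B.~Simon}.
{\em Methods of modern mathematical physics. IV. Analysis of operators}.
Academic Press, New York 1978.

\bibitem{Ru90}
{\sc M.~B. Ruskai}.
Limit on the excess negative charge of a dynamic diatomic molecule.
{\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 52} (1990) 397--414.

\end{thebibliography}

\end{document}
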